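\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Zz}{\mathbb{Z}}\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Oo}{\mathcal{O}}\newcommand{\Uu}{\mathcal{U}}
\newcommand{\va}{\mathbf{a}}\newcommand{\vb}{\mathbf{b}}\newcommand{\vx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}\newcommand{\vp}{\varpi}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Sym}{Sym}

\title{Equations of the Cartwright-Steger surface by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We derive rational equations of the Cartwright-Steger surface without machine computation, and prove that its bicanonical image lies on one quadric and is cut out by $84$ cubics.
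\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The Cartwright-Steger surface $Z$ is a compact quotient of the complex two-ball $\Bb^2$ with $K^2=9$ and $p_g=q=1$. It appeared in the enumeration of fake projective planes \cite{CS}, and its geometry was studied in \cite{CKY}. Borisov and Yeung \cite{BY} found equations with rational coefficients for its bicanonical image. They obtained them by numerical interpolation on a cover, checked them with Magma and Macaulay2, and recognized the surface from the classification of surfaces of Euler number $3$.

\smallskip
The purpose of this paper is to reach these conclusions by arguments that can be checked by hand. We first give equations in closed form. For a binary cubic $c(y,z)$ put
$$
H=\tfrac1{36}(c_{yy}c_{zz}-c_{yz}^2),\qquad J=\tfrac13(c_yH_z-c_zH_y),\qquad \Delta=\operatorname{disc}H,
$$
$$
f_c=x^4+6Hx^2+4Jx-3H^2-9\Delta y^2z^2 .
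$$
For $c=y^3+3py^2z+3qyz^2+rz^3$ we have $\Delta=(r-pq)^2-4(q-p^2)(pr-q^2)$. Let $A$ be a symmetric $3\times3$ matrix of linear forms in $x,y,z$ whose first row does not involve $x$. It has $15$ coefficients, and it defines the quartic $f_A=(x,y,z)\adj(A)(x,y,z)^T$.

\begin{theorem}\label{main1}
Let $\kappa$ be the coefficient of $x^4$ in $f_A$. The conditions
$$
r^3=\Delta\neq0,\qquad f_A=\kappa f_c\neq 0
$$
on $(p,q,r,[A])\in\mathbb A^3\times\Pp^{14}$ define a smooth surface $Z^\circ$ isomorphic to a dense open subset of $Z$. The surface $Z$ is the normalization of $\Pp(1,2,3)=\{(p:q:r)\}$ in $Z^\circ$. In particular, $Z$ is defined over $\Qq$ and is isomorphic to its complex conjugate.
\end{theorem}

\begin{theorem}\label{main2}
The divisor $2K$ embeds $Z$ in $\Pp^9$. The image lies on exactly one quadric. The cubics that contain it form a space of dimension $84$ and cut it out as a scheme. In the coordinates of Table~\ref{sections}, these equations are the solutions of the explicit linear system over $\Qq$ given in Proposition~\ref{equations}.
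\end{theorem}

As in \cite{BY}, the coefficients of the cubics are not printed. We have not expanded them or compared them with the files of \cite{BY}, which describe the same embedding up to a linear change of coordinates.

\smallskip
Several earlier works are close to this one. Roberts \cite{R} found, with computer assistance, plane quartics over $M_{0,5}/S_3$ whose $2$-torsion has Galois group $U_3(3).2$. The idea of using quartics comes from there, and $f_c$ may well be his family in other coordinates. Keum \cite{Ke} proved that $2K$ is very ample from Reider's theorem and an involution computed by Borisov; he also noted that $K$ is not divisible by $3$. Stipsicz and Szab\'o \cite{SS1,SS2} constructed the real structure of $Z$ from the lattice and from permutation monodromy. The rational coordinates of Section~\ref{sec.sections} were suggested by the tables of \cite{BY}, but no proof below uses that paper.

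\smallskip
We take the following facts from \cite[Main Theorem and \S\S1--2.1]{CKY}, where some of them are established with Magma. Let $\zeta=e^{\pi i/6}$ and $\omega=\zeta^4$.
\begin{itemize}
\item The lattice $\bar\Gamma$ is a group of matrices over $\Zz[\zeta,\frac12]$, unitary for $\diag(1,1,1-\sqrt3)$ and taken modulo scalars. Reduction modulo $\sqrt3$ is a surjection $\rho_3:\bar\Gamma\to G=PU_3(\Ff_9)$. We have $Z=\Bb^2/\Pi$ for the torsion free group $\Pi=\Pi_2\cap\Pi_3$ of index $864$. Here $\Pi_2$ is normal of index $3$, and $\Pi_3=\rho_3^{-1}(G_{21})$ with $|G_{21}|=21$.
\item The quotient $\Bb^2/\bar\Gamma$ is $\Pp(1,2,3)$. The quotient map is branched to order $3$ along $\Delta=0$, to order $4$ along $r=0$, and elsewhere only at $(0:0:1)$.
\item The origin $O$ lies over $(1:0:0)$. Its stabilizer has order $288$, and center generated by $j=\diag(\zeta,\zeta,1)$. The mirrors of order $4$ through $O$ are the six lines $z_1z_2(z_1^4-z_2^4)=0$. The stabilizer $\bar\Gamma_M$ of the mirror $M=\{z_1=0\}$ is a central extension of the $(2,3,12)$ triangle group by $\diag(i,1,1)$. The generators of orders $3$ and $12$ are a complex reflection and $j$.
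\item We have $H_1(Z,\Zz)=\Zz^2$. The automorphism group of $Z$ has order $3$, with generator $\sigma$ induced by $j^4$. It fixes three points of the Albanese curve and three points of $Z$ over each of them. One triple $O_1,O_2,O_3$ has type $\frac13(1,1)$ and lies over $(1:0:0)$. The other points $Q_1,\dots,Q_6$ have type $\frac13(1,2)$.
\end{itemize}
We also use the following properties of $G=U_3(3)$, see \cite{At}. It is simple of order $2^53^37$, and its subgroups of order $21$ are conjugate. Every involution commutes with a transvection, and every subgroup of order $9$ contains one. There is an irreducible module $N=\Ff_2^6$ on which transvections fix no nonzero vector.

\smallskip
The paper is organized as follows. Section~\ref{sec.quartics} studies the quartics $f_c$ and $f_A$, and Section~\ref{sec.cover} proves Theorem~\ref{main1}. In Section~\ref{sec.sections} we compute the bicanonical sections along three totally geodesic curves. Section~\ref{sec.verify} proves Theorem~\ref{main2}.

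\section{Constructing a family of plane quartics}\label{sec.quartics}
In this section we show that $f_A=\kappa f_c$ defines a covering of degree $288$ of $U=\{(p,q,r):r\Delta\ne0\}$. The forms $H,J,\Delta$ are $SL_2$-covariants of $c$. Rescaling $c$, $y$ or $z$ changes the curve $f_c=0$ only by a diagonal change of coordinates.

\begin{proposition}
The curve $f_c=0$ is smooth for $c\in U$.
\end{proposition}
\begin{proof}
We have $\partial_xf_c=4(x^3+3Hx+J)$ and
$$f_c=x\,\partial_xf_c-3(x^2+H)^2-9\Delta y^2z^2.$$
Choose unimodular coordinates with $c=\lambda(s^3+t^3)$. Then $H=\lambda^2st$, $J=\lambda^3(s^3-t^3)$ and $\Delta=\lambda^4$, so the zero set of $\partial_xf_c$ consists of the three lines $x=\lambda(\omega^{-k}t-\omega^ks)$. On each of them $x^2+H$ is a quadratic factor of $c$ with discriminant $-3\Delta$. Write it as $\mu(y-r_1z)(y-r_2z)$. On this line
$$f_c=-3\mu^2(y^2-2r_1yz+r_1r_2z^2)(y^2-2r_2yz+r_1r_2z^2).$$
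This form has four distinct zeros because $r_1r_2(r_1-r_2)\neq0$. Hence the line contains no singular point.
\end{proof}

For a smooth quartic $f$, let $S$ be the del Pezzo surface $w^2=f$. We recall some classical facts \cite[Chapters 6 and 8]{D}. The lattice $\Lambda=K_S^\perp$ has type $E_7$. The space $V=\Lambda/2\Lambda^*$ is symplectic of dimension $6$ over $\Ff_2$, and $W(E_7)/\pm1=Sp(V)$. The birational morphisms $S\to\Pp^2$ give $576$ classes $L$, which the covering involution groups into $288$ pairs, the \emph{Aronhold sets}. The group $Sp(V)$ permutes them transitively. The stabilizer is $S_7$, and it acts on $V$ as on the even subsets of seven letters. The following form of the classical correspondence is convenient.

\begin{proposition}\label{aronhold}
Over the smooth quartics, $[A]\mapsto[f_A]$ is an unramified covering, isomorphic to the covering by Aronhold sets.
\end{proposition}
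\begin{proof}
The equations $\xi^TA\xi=0$ give each divisor $S_A$ of bidegree $(1,2)$ in the threefold $x\xi_1+y\xi_2+z\xi_3=0$ exactly once. The discriminant of the projection of $S_A$ to the $(x,y,z)$-plane is $f_A$. If $f_A$ is smooth, this projection is finite, so $S_A\cong S$. The other projection is birational and gives an Aronhold set.

Conversely, let $L$ be given. Since $h^0(L-K_S)=8$, there is a relation $x\xi_1+y\xi_2+z\xi_3=0$ with $\xi_k\in H^0(L)$. A relation of rank less than $3$ would make $L+K_S$ effective, whereas $L(L+K_S)=-2$. Every pencil of matrices has a singular member, so the relation is unique. It maps $S$ birationally onto a divisor $S_A$, and the nonzero quartic $f_A$ vanishes on $f=0$. The two constructions are mutually inverse.

Thus all fibers have $288$ points. A holomorphic map between manifolds of equal dimension whose fibers have constant finite cardinality is a covering. Finally, $L$ varies continuously with $A$.
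\end{proof}

\section{Constructing CS surface as a cover of $\Pp(1,2,3)$}\label{sec.cover}
In this section we identify the monodromy of the family with $\rho_3$. The space $U$ parametrizes triples of distinct roots in $\Cc^*$. Take a base point with negative roots $|r_1|\ll|r_2|\ll|r_3|$. Then $\pi_1(U)$ is generated by the half twists $T_1,T_2$ of adjacent roots and the commuting loops $X_1,X_2,X_3$, where $X_k$ turns $r_k$ around $0$. They satisfy
$$T_1T_2T_1=T_2T_1T_2,\qquad X_{k+1}=T_kX_kT_k,\qquad T_kX_l=X_lT_k\quad(l\ne k,k+1).$$
The map $U\to\Pp(1,2,3)$ gives a surjection $\pi_1(U)\to\bar\Gamma$.

\begin{proposition}\label{local}
On $V$ we have $T_k^2+T_k+1=0$, and $X_1,X_2,X_3$ have a common nonzero fixed vector.
\end{proposition}
\begin{proof}
Take unimodular coordinates with $yz=\frac12(s^2-t^2)$, and let $c=\eps^3s^3+3st^2$. Then $\Delta=4\eps^3$, so one turn of $\eps^3$ around $0$ is conjugate to $T_k$. We have
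$$f_c=(x+t)^3(x-3t)+\eps^3\big(6s^2(x^2-4xt+t^2)-9(s^2-t^2)^2\big)-3\eps^6s^4 .$$
Put $x=-t+\eps\xi$. As $\eps\to0$, the form $f_c/\eps^3$ tends to the smooth quartic $-4\xi^3t-9(s^4-6s^2t^2+t^4)$. So, up to the covering involution, the monodromy is the automorphism $\xi\mapsto\omega^{\pm1}\xi$ of its del Pezzo surface. The fixed locus is an elliptic curve and a point, so the trace on $\Lambda$ is $-2$. The eigenvalue $1$ is therefore simple. Modulo $2$ it is accounted for by the kernel of $\Lambda/2\Lambda\to V$. This proves the first claim.

After rescaling, the loops $X_k$ lie in the family $c=3(y+\eps_1z)(y+z)(\eps_2y+z)$ with $\eps_1,\eps_2$ small. At $\eps_1=\eps_2=0$ we have
$$f_c=\xi^2\big(\xi^2+4(y-z)\xi-18yz\big),\qquad \xi=x-y+z.$$
The part $\xi=1$ of $w^2=f_c$ is a smooth affine quadric, and so contains a sphere of self-intersection $-2$. This compact sphere deforms to all nearby fibers and avoids $\xi=0$. It gives an invariant root of $\Lambda$, and a root is nonzero in $V$.
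\end{proof}

These two properties determine $V$. The argument is modeled on Kato's irreducibility theorem for affine Hecke algebras \cite{Ka}, which we do not need to invoke.

\begin{proposition}\label{monodromy}
The $\pi_1(U)$-modules $V$ and $N$ are isomorphic. The $\pi_1(U)$-set of Aronhold sets is $G/G_{21}$.
\end{proposition}
\begin{proof}
Let $P$ be the universal $\Ff_2[\pi_1(U)]$-module on which $T_k^2=T_k+1$ and which is generated by a vector $e$ fixed by all $X_l$. The identities
$$X_{k+1}T_k=T_kX_k+X_{k+1},\qquad X_kT_k=(T_k+1)X_{k+1}$$
show that $P$ is spanned by $e,T_1e,T_2e,T_1T_2e,T_2T_1e,T_1T_2T_1e$.

The module $N$ also has the properties of Proposition~\ref{local}. Indeed, $T_k$ maps to a complex reflection of order $3$, which reduces to a transvection. The image of $X_1$ has order $4$. The loop $X_1X_2X_3$ lies in a $\Cc^*$-orbit, so its image is trivial. The element $X_1X_2$ is central in $\langle X_1,T_1\rangle$, the local fundamental group at $(1:0:0)$. It thus maps to a conjugate of a power of $j$, and $\rho_3(j)$ has order $4$. So the $X_l$ generate a $2$-group in $G$, which fixes a nonzero vector.

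Hence $P$ surjects onto $N$, and $P\cong N$ by dimension. The nonzero map $P\to V$ is then an isomorphism.

Now $G\subset Sp(V)$, and the stabilizer $G\cap S_7$ of an Aronhold set has order at least $6048/288=21$. It contains no transvection, because elements of order $3$ in $S_7$ fix a nonempty even subset. Suppose it contains an involution $g$. The linear form $v\mapsto\langle v,gv\rangle$ is nonzero on a pair made of a fixed and a moved letter. It is invariant under a transvection $T$ that commutes with $g$, which is impossible since $T-1$ is invertible. So the order of the stabilizer is odd and not divisible by $9$. It is therefore $21$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
The function $r^3/\Delta$ has weight $3$ for the action of $\Cc^*$ on $U$. Hence the surface $r^3=\Delta$ in $U$ is smooth and is finite of degree $3$ over $U/\Cc^*$. Its pullback to $U$ is the covering given by $\sqrt[3]{\Delta}$. This is the covering $\bar\Gamma/\Pi_2$, because a character of order $3$ of $\bar\Gamma$ kills $X_1$.

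By Propositions~\ref{aronhold} and \ref{monodromy}, $Z^\circ$ is smooth and finite over $U/\Cc^*$, with monodromy $\bar\Gamma/\Pi_2\times\bar\Gamma/\Pi_3=\bar\Gamma/\Pi$. A normal finite cover is determined by its monodromy, so $Z^\circ$ is the part of $Z$ over $U/\Cc^*$. Since $Z$ is normal and finite over $\Pp(1,2,3)$, it is the stated normalization. Normalization commutes with the extension $\Qq\subset\Cc$.
\end{proof}

\begin{proposition}\label{Qpoints}
The points $Q_1,\dots,Q_6$ are conjugate over $\Qq$.
\end{proposition}
\begin{proof}
For $c=y^3+z^3$ we have $f_c=x^4+6x^2yz+4x(y^3-z^3)-12y^2z^2$. The scaling by $\omega$ is an automorphism of $Z^\circ$, and it acts over this $c$ by $\diag(1,\omega,\omega^2)$. The six matrices
$$A=\begin{pmatrix}0&ay&bz\\ ay&-2z/b&x\\ bz&x&2y/a\end{pmatrix},\qquad a,b=m\pm\sqrt{-3},\qquad 2m^3+3m^2+6m+7=0$$
satisfy $f_A=-f_c$ and give fixed points. The cubic in $m$ is irreducible.
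\end{proof}

\section{Constructing the bicanonical sections}\label{sec.sections}
In this section we expand a section of $2K$ at the points $O_n$ and along the mirrors of order $4$, and compare the two expansions. Put $\vp=1+i$, $\vx=(x,z)^T$ and $o(\vx)=xz(x^4-z^4)$.

The reflections of order $4$ that fix $O$ generate the group $\Uu=U_2(\Zz[i,\frac12])$ of order $96$. It is the stabilizer of $O$ in $\Pi_2$, and $\rho_3(k)=\diag(k,1)$ identifies it with $U_2(\Ff_9)$, where $\Ff_9=\Zz[i]/3$. Its characters are the powers of $\det$, and $o\circ k=\det(k)\,o$.

Let $\iota$ exchange the first and third coordinates. For $g\in\bar\Gamma_M$ we can write $\rho_3(g)=\iota\diag(k',1)\iota$ with $k'\in\Uu$. The generators of $\bar\Gamma_M$ show that $\bar\Gamma_M\to\Uu\times\bar\Gamma/\Pi_2$ is onto. Let $C$ be the quotient of $M$ by the kernel.

\begin{proposition}\label{mirror}
The curve $C$ is $y^3=o(\vx)$ in $\Pp(1,1,2)$. The expansion along $M$ of a bicanonical form invariant under $\ker\rho_3\cap\Pi_2$ is a series $F(\vx,y,\eps)=\sum_m\eps^mF^{[m]}$ with $F^{[m]}\in H^0(C,\Oo(6+m))$. An element of $\bar\Gamma_M\cap\Pi_2$ acts by
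$$(\vx,y,\eps)\mapsto(\delta'^2k'\vx,\ y/\delta',\ \delta'\eps),\qquad\delta'=\det k'.$$
The point $O$ is $x=y=0$. Near it, $y/z^2$, $z\eps$ and $z^3$ agree with $z_2$, $-z_1$ and $dz_1\wedge dz_2$, up to constants and factors $1+O(z_2^{12})$.
\end{proposition}
\begin{proof}
The curve $C/\langle j^4\rangle$ is an $S_4$-cover of $\Pp^1$ of type $(2,3,4)$, so it is $\Pp^1$ with the standard action of $\Uu$. The triple cover $C$ is branched at the six roots of $o$, which $\Uu$ permutes transitively. This gives the equation. It also shows that $j^4$ acts on $K|_C$ with the same weight at all its fixed points, so $K|_C$ is a pullback from $\Pp^1$. Its degree is $3(4-1)=9$, since $C$ is totally geodesic of genus $4$. Thus $K|_C=\Oo(3)$, and $K_C=\Oo(2)$ shows that the conormal bundle is $\Oo(1)$. As $\bar\Gamma_M$ acts linearly on $z_1$, the coefficient of $z_1^m$ is a section of $\Oo(6+m)$.

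The action on these bundles is determined up to powers of $\det$. The element $k'=\diag(1,i)$, which acts on the ball by $(z_1,iz_2)$, determines these powers and distinguishes $x=0$ from $z=0$. The last claim holds because all the quantities involved are eigenvectors of $j$.
\end{proof}

We absorb the constants by rescaling $\eps$, $F$ and the vector $(z_1,z_2)$.

\smallskip
Next we describe the cosets $\Pi\backslash\Pi_2=G_{21}\backslash G$. A Hermitian matrix $\Theta$ over $\Ff_9$ with $\Theta^3=\Theta+1$ makes $\Ff_9^3$ a Hermitian line over $\Ff_{729}$. All such lines are isometric, so $G$ is transitive on these matrices. The stabilizer of $\Theta$ modulo addition of scalars is $\mu_7\rtimes\operatorname{Gal}(\Ff_{729}/\Ff_9)$, of order $21$. Thus the cosets are the matrices $\Theta$ modulo addition of scalars, and $G$ acts by conjugation. Consider
$$
\Theta_1=\begin{pmatrix}-1&-1&-\vp\\-1&1&0\\ i\vp&0&0\end{pmatrix},\quad
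\Theta_2=\begin{pmatrix}1&0&i\vp\\0&-1&1\\-\vp&1&0\end{pmatrix},\quad
\Theta_3=\begin{pmatrix}-1&i\vp&0\\-\vp&1&1\\0&1&0\end{pmatrix},
$$
and write $\Theta_n=\left(\begin{smallmatrix}B&\vb\\ \bar\vb^T&0\end{smallmatrix}\right)$. The three vectors $\vb$ have different norms, so these matrices represent the three orbits of $\Uu$, which acts freely.

Choose $\gamma_n,\gamma_n'\in\Pi_2$ in the cosets $\Theta_n$ and $\iota\Theta_n\iota$. We number the points $O_n$ so that they are the images of $\gamma_nO$. The images of the mirrors $\gamma_n'M$ are three distinct curves $E_n$, each with normalization $C$. For $s\in H^0(Z,2K)$, let $\varphi^{(n)}$ be the Taylor series of $\gamma_n^*s$ at $O$, and let $F^{(n)}$ be the expansion of $\gamma_n'^*s$ along $M$.

The roots of $o$ form the opposite pairs $\{0,\infty\}$ and $\{x,-x\}$. If $o(\va)=0$, let $\va^*$ be the vector on the opposite root line with $do_{\va}(\va^*)=1$. We use the same notation for
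$$o_1=2xz(x^4-z^4),\qquad o_2=-\tfrac18xz(x^4+4z^4),\qquad o_3=8xz(x^4+4z^4).$$

\begin{proposition}\label{gluing}
After rescaling, the normalization of $E_n$ is $y^3=o_n(\vx)$, and
\begin{equation}\label{match}
F^{(n')}(\va'+y^3\va'^*,\,y,\,\eps)\equiv\tau^2\,\varphi^{(n)}(\tau^{-1}y\,\va+\tau^2\eps\,\va^*)\pmod{(y,\eps)^{12}}
\end{equation}
for each row of Table~\ref{rational}. Here $\va^*$ refers to $o_n$ and $\va'^*$ to $o_{n'}$. The same holds with $(n,\va)$ and $(n',\va')$ exchanged.
\end{proposition}

\begin{table}[tbh]
\caption{Coincidences of cosets. In $\Ff_9$ one has $1/\vp=i\vp=-\bar\vp$.}\label{unit}
$\begin{array}{|cc|ccc|cc|}\hline
n&n'&\va&\va'&\tau&e&e'\\\hline
1&2&(0,1)&(0,1)&-1&(0,-1,-\vp,1)&(1,0,i\vp,-1)\\
1&3&(1,0)&(0,1)&1&(i\vp,1,0,-1)&(1,i\vp,0,1)\\
2&3&(1,0)&(1,0)&-1&(-\vp,0,-1,1)&(0,\vp,-1,-1)\\
1&2&(i,1)/\vp&(1,1)/\vp&-i&(-1,i\vp,-1,0)&(\vp,-i,1,0)\\
1&2&(-i,1)/\vp&(-i,1)/\vp&-1&(1,\vp,-1,0)&(-\vp,-1,-1,0)\\
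1&1&(1,1)/\vp&(-1,1)/\vp&-1&(i,i,-1,-1)&(-i,-i,-1,1)\\
2&2&(i,1)/\vp&(-1,1)/\vp&i&(-1,1,-i\vp,0)&(i,i,-\vp,0)\\
3&3&(-1,1)/\vp&(i,i)/\vp&-i&(i\vp,-i\vp,i\vp,1)&(-\vp,-\vp,\vp,-1)\\
3&3&(i,1)/\vp&(-1,-i)/\vp&-i&(i\vp,i\vp,\vp,1)&(\vp,-\vp,i\vp,-1)\\\hline
\end{array}$
\end{table}

\begin{table}[tbh]
\caption{The same rows after rescaling.}\label{rational}
$\begin{array}{|cc|ccc|}\hline
n&n'&\va&\va'&\tau\\\hline
1&2&(0,1)&(0,1)&2\\
1&3&(-2,0)&(0,1)&-16\\
2&3&(-2,0)&(1,0)&4\\
1&2&(\pm i,1)&(1\pm i,1)&-4(1\pm i)\\
1&1&(1,1)&(-1,1)&8\\
2&2&(-1+i,1)&(-1-i,1)&-4\\
3&3&(-1\mp i,1)&(-1\pm i,\pm i)&-32\\\hline
\end{array}$
\end{table}

\begin{proof}
Let $k,k'\in\Uu$ have determinants $\delta,\delta'$. Put $\va=\delta k(0,1)^T$, $\va'=\delta'k'(0,1)^T$ and $\tau=\delta\delta'$. The first column of $k$ is $-\delta^2\va^*$. Suppose that $\gamma_nk$ and $\gamma'_{n'}g$ lie in the same coset, where $g\in\bar\Gamma_M\cap\Pi_2$ lifts $k'$. Then the two pullbacks of $s$ agree, so
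$$\delta^2\varphi^{(n)}\big(k(-\eps,y)^T\big)\equiv F^{(n')}\big(\delta'^2k'(-y^3,1)^T,\ y/\delta',\ \delta'\eps\big).$$
By homogeneity the right side is $\delta'^2F^{(n')}(\va'+(\delta'y)^3\va'^*,\delta'y,\delta'^2\eps)$. Rescaling $y$ and $\eps$ gives \eqref{match}.

To decide when the cosets agree, put
$$e=(e_1,e_2,e_3,e_4)=\big(\bar\vb^T\va,\ \det(B\va,\va),\ \det(\vb,\va),\ \bar\va^TB\va\big),$$
and define $e'$ in the same way from $\Theta_{n'}$ and $\va'$. The matrix $\diag(k,1)^{-1}\Theta_n\diag(k,1)$ has diagonal $(-e_4,e_4,0)$ and entries $\delta\bar e_1,\delta e_2,\delta^2e_3$ in positions $23,12,13$. So the cosets agree exactly when
$$e_1'=\tau e_2,\qquad e_1=\tau e_2',\qquad \bar e_3'=\tau^2e_3,\qquad e_4'=-e_4 .$$
These conditions are symmetric, and each row of Table~\ref{unit} satisfies them.

Three operations preserve the shape of \eqref{match}. We may change the coordinates $\vx$ linearly for each $n$. We may multiply $\tau$ by $\mu\beta_n\beta_{n'}$ and the $n$-th sextic by $\nu\beta_n^3$, if we rescale $y$, $\eps$, $F$, $\varphi$ and the argument of $\varphi$ accordingly. We may also replace a row by $(\lambda\va,\lambda\va',\lambda^3\tau)$. Apply the matrices $1$, $\diag(\vp,1)$, $-\frac12\diag(\vp,1)$ for $n=1,2,3$, and take $\beta=(\vp,-1,1)$, $\mu=\bar\vp$, $\nu=2/\vp^3$. This gives the forms $o_n$ and, after scaling the rows, Table~\ref{rational}.
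\end{proof}

An eigenvector of $\sigma$ has a \emph{type} $d\in\{0,1,2\}$: its Taylor series involve only degrees congruent to $d$ modulo $3$. Its restriction to $E_n$ is $y^dh^{(n)}(\vx)$ with $\deg h^{(n)}=6-2d$. We write $\varphi_d$ for the part of $\varphi$ of degree $d$.

\begin{proposition}
The space $H^0(Z,2K)$ has a basis $u_1,u_2,u_3;\ v_1,v_2,v_3;\ w_0,\dots,w_3$, of types $0;1;2$, as in Table~\ref{sections}.
\end{proposition}

\begin{table}[tbh]
\caption{The forms $h^{(n)}$ and the leading Taylor forms, at $z=1$. For $w_0,w_1$ one has $\varphi_2=h$, and for $w_2,w_3$ one has $\varphi_2=-h$.}\label{sections}
\small
$\begin{array}{|c|c|c|c|}\hline
&E_1&E_2&E_3\\\hline
u_1&-16x(x^2+1)(x^2-2x-1)&(x^2+2x+2)(2+3x^2-x^3)&64(1-x)(x^4+4)\\
u_2&4(x^2-1)(4x^3-x^2-1)&\frac12x(x^2-2x+2)(x^2-2x-2)&16x(x+2)(x^4+4)\\
u_3&4x^2(x^4-1)&\frac14x^2(x^4+4)&64x(x^4+4x^2-4)\\
v_1&-2(x^2-1)(2x^2-x+1)&\frac12x(x+1)(x^2-2x+2)&16x(3x^2-2x+2)\\
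v_2&4x(x^2+1)(x-2)&(1-2x)(x^2+2x+2)&32(2+x^2-x^3)\\
v_3&-8x^3&-2x^3&8(x^4+4)\\
w_0&1&1&0\\
w_1&0&0&2x\\
w_2&x&-\frac12x^2&2x^2\\
w_3&1+x-x^2&-1-x&4\\\hline
&O_1&O_2&O_3\\\hline
u_1&1&4(x^3+4x^2+6x-4)&32(x^3+4x^2+2x+4)\\
u_2&8(x^3+3x^2+x+1)&1&-16(x^3+2x^2-2x+8)\\
u_3&-16x^3&-4x^3&1\\
v_1&0&1&2x+4\\
v_2&2x+1&0&-4\\
v_3&x&-x&0\\\hline
\end{array}$

\smallskip
The lower part lists $\varphi_0$ for $u_n$ at $O_n$, $\varphi_3$ for $u_n$ at the other points, and $\varphi_1$ for $v_n$.
\end{table}

\begin{proof}
Setting $\eps=0$ in \eqref{match} gives
\begin{align}
h^{(n')}(\va')&=\tau^{2-d}\varphi_d^{(n)}(\va),\label{low}\\
\tau\cdot(h^{(n')}/o_{n'})(\va')&=\varphi_3^{(n)}(\va)\qquad\text{if }d=0\text{ and }\varphi^{(n)}_0=0.\label{third}
\end{align}
Substitution shows that the rows of the table satisfy these conditions. We now bound the dimension of each type. Note that each root of each $o_n$ occurs once in Table~\ref{rational}. Also, a section is determined by its restrictions to the $E_n$, since $K\cdot\sum E_n=27>2K^2$.

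\smallskip\noindent{\bf Type 2.} By symmetry we may assume $\varphi_2=\pm h$. The rows with $(n,n')=(1,2)$ express $h^{(2)}$ through $h^{(1)}$, and the rows $(1,3),(2,3)$ give the outer coefficients of $h^{(3)}$. For the sign $+$, the rows $(1,1),(2,2)$ force $h^{(1)}$ to be a multiple of $z^2$. For the sign $-$, the row $(1,1)$ is one condition on $h^{(1)}$, and $(3,3)$ gives the middle coefficient of $h^{(3)}$. The dimension is at most $2+2$.

\smallskip\noindent{\bf Type 1.} Write $\varphi_1^{(n)}=a_nx+b_nz$. The six values of each quartic $h^{(n)}$ satisfy one linear relation. The three relations reduce to $a_2=2b_1-a_1$, $a_3=2b_2$, $b_3=4b_2-4b_1$. The dimension is at most $3$.

\smallskip\noindent{\bf Type 0.} If all $\varphi_0^{(n)}$ vanish, then $h^{(n)}=\kappa_no_n$. The six values of a cubic satisfy two relations. So \eqref{third} at $O_1$, $O_2$, $O_3$ makes $(\kappa_n)$ proportional to $(1,1,1)$, $(1,-2,-2)$, $(1,-2,1)$ respectively. Any two of these conditions force $\kappa_n=0$. The dimension is at most $3$, and a solution of \eqref{low} and \eqref{third} that vanishes at two of the points is determined by its value at the third.

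\smallskip
Since $h^0(2K)=10$, all three bounds are attained, and every row of the table comes from a section.
\end{proof}

\begin{proposition}\label{equations}
Read \eqref{match} modulo $(\eps^3)+(y,\eps)^7$ as a finite linear system in the coefficients of the $F^{(n)}$ and $\varphi^{(n)}$. Each of the ten rows of Table~\ref{sections} extends to a unique solution $F^{(n)}\bmod\eps^3$, and this solution has rational coefficients. A form $P$ of degree at most $3$ in the ten sections vanishes on $Z$ if and only if
$$P\big(F^{(n)}_{u_1},\dots,F^{(n)}_{w_3}\big)\equiv0\pmod{\eps^3,\ y^3-o_n}\qquad(n=1,2,3).$$
\end{proposition}
\begin{proof}
The section itself gives a solution. For uniqueness, suppose that all $F^{[0]}$ vanish. Then $\varphi_d=0$ for $d\le5$, since it has six roots. So $F^{[1]}$ vanishes to order $5$ at six points of $C$, and it is zero because $\deg\Oo(7)=21$. Then $\varphi_6$ has six double roots and is zero. In the same way $F^{[2]}=0$, because $\deg\Oo(8)=24$. The system is defined over $\Qq(i)$ and is stable under conjugation, so the solution is rational. Finally, a section of $2mK$ with $m\le3$ that vanishes on $3\sum E_n$ is zero, since $81>54$.
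\end{proof}

\section{Verification}\label{sec.verify}
In this section we show that the equations of Proposition~\ref{equations} define $Z$. Let $R_m=H^0(Z,2mK)$, and let $S_m\subset R_m$ be the image of $\Sym^mR_1$. The spaces $R_1,R_2,R_3$ have dimensions $10,55,136$.

\begin{proposition}\label{quadric}
There is exactly one quadratic relation. The space $S_2$ is the kernel of a nonzero $\sigma$-invariant functional $\psi$ on $R_2$.
\end{proposition}
\begin{proof}
By the holomorphic Lefschetz formula, $\sigma$ has trace $3\omega^2/(1-\omega)^2+2=2-\omega$ on $R_2$. So the invariant part has dimension $20$. The invariant monomials are the $19$ products $u_av_b$ and $w_aw_b$. Since $\dim\Sym^2R_1=\dim R_2$, it suffices to show that there is at most one relation. No relation is divisible by $w_1$, so we work modulo $w_1$, on $E_1$ and $E_2$. We treat each eigenspace in turn. The letters $\ell_n$ denote linear forms in $w_0,w_2,w_3$.

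\smallskip\noindent{\bf Case 1.} $\sum c_{ab}u_av_b=q(w)$. The linear Taylor terms give $c_{ab}=0$ for $a\ne b$. If $q(w)$ restricts to $\sum h_kx^k$ on $E_1$ and to $\sum g_kx^k$ on $E_2$, then the three expressions
$$h_3+2h_4+2g_3,\qquad h_0-4h_4-g_0+2g_1,\qquad h_2+h_3+5h_4-g_1-4g_4$$
vanish. On $u_av_a/o_n$ for $a=1,2,3$ they take the values $8(-4,-19,11)$, $8(1,-17,14)$, $8(-4,8,-12)$, which are independent. So all $c_{ab}$ vanish. Then $q$ contains two distinct conics and is zero.

\smallskip\noindent{\bf Case 2.} $\sum\ell_av_a=q(u)$. The values at the $O_n$ show that $q$ has no square terms. Compare coefficients in $\sum\ell_av_a-q(u)/o_n$. The seven coefficients on $E_2$ and those of $1,x^6$ on $E_1$ determine the $\ell_a$ as follows. The last column gives the resulting coefficients of $x,x^2,x^5$ on $E_1$.
$$\begin{array}{c|ccc|c}
q&\ell_1&\ell_2&\ell_3&\\\hline
u_2u_3&(-4,4,4)&(-4,-16,-4)&(2,21,15)&(72,104,-24)\\
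u_1u_3&(2,-8,-2)&(6,22,6)&(2,-23,-27)&(-116,-184,-76)\\
u_1u_2&(-4,0,-12)&(-4,-52,-12)&(-20,50,42)&(200,464,184)
\end{array}$$
The vectors in the last column are independent, so there is no relation.

\smallskip\noindent{\bf Case 3.} $\sum_{a\le b}q_{ab}v_av_b-\sum\ell_au_a=0$. The quadratic Taylor terms give, for some constant $\kappa$,
\begin{align*}
\ell_1&=q_{22}w_0-(4q_{22}+q_{23})w_2+(4q_{22}+2q_{23}+q_{33})(w_0-w_2+w_3),\\
\ell_2&=q_{11}w_0+q_{13}(w_0-w_3)+2q_{33}w_2,\\
\ell_3&=\kappa w_0-2q_{11}w_2-4(q_{11}-q_{12}+q_{22})w_3 .
\end{align*}
Take the coefficients of $x,x^2,x^3$ on $E_1$, divided by $4$, and then those on $E_2$. They say that $(q_{11},q_{12},q_{13},q_{22},q_{23},q_{33},\kappa)$ is in the kernel of
$$\begin{pmatrix}
-2&-4&1&-36&-16&-10&0\\ -1&10&-1&-44&-28&-16&1\\ -2&-6&-4&28&16&4&0\\
2&2&4&4&8&4&0\\ -3&2&2&-20&2&2&-1\\ -6&0&-4&12&6&4&0
\end{pmatrix}.$$
This matrix has rank $6$, with kernel spanned by $(-114,34,166,55,-22,-137,-676)$.
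\end{proof}

We say that a space of sections \emph{separates} a finite subscheme if it surjects onto the sections over that subscheme. We use the theorem of Beltrametti and Sommese \cite{BS}: if $L$ is nef, $L^2>4l$, and $K+L$ fails to separate a subscheme of length $l$, then some effective divisor $D$ satisfies
$$LD-l\le D^2<\tfrac12LD<l.$$

\begin{proposition}\label{separate}
The system $|2K|$ has no base points, and $R_2$ separates subschemes of length at most $4$. If $2K$ is very ample, then $R_2$ separates those of length at most $8$.
\end{proposition}
\begin{proof}
Every curve on $Z$ has geometric genus at least $2$, and $D^2\le(KD)^2/9$. So $KD=1$ is impossible. With $L=K$ and $L=3K$, this proves the first sentence.

For $L=3K$ and $l\le8$ two cases remain. In the first, $KD=2$ and $D$ is a smooth curve of genus $2$. Then $2K|_D$ has degree $4$ and is not very ample. In the second, $K\equiv3D$. The bundle $\Oo(D+\sigma D+\sigma^2D)$ has weight $1$ at every fixed point of $\sigma$. As $H_1(Z,\Zz)$ is torsion free, it differs from $K$ by the pullback of an invariant bundle of degree $0$ on the Albanese curve. Such a bundle is $\Oo(p-p')$ for fixed points $p,p'$, so the product of its three weights is $1$. But the weights of $K$ over the three fixed points are $\omega^2,1,1$, a contradiction.
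\end{proof}

\begin{proposition}\label{secant}
The divisor $2K$ is very ample, and no line meets $Z\subset\Pp^9$ in a scheme of length $4$ or more.
\end{proposition}
\begin{proof}
We prove the two claims in turn by one argument. Let $\xi$ be a subscheme of length $2$ not separated by $2K$ or, once the first claim is known, a collinear subscheme of length $4$. Then $R_2$ separates $\xi$, while $S_2$ separates only its proper subschemes. So $\psi$ factors through $\xi$ and through no proper subscheme of it. If $\xi'$ is another such scheme, then $R_2$ separates $\xi\cup\xi'$, so $\psi$ factors through $\xi\cap\xi'$ and $\xi=\xi'$.

Therefore $\xi$ is invariant under $\sigma$ and under $\operatorname{Aut}(\Cc)$. By Proposition~\ref{Qpoints} it contains none of the six points $Q_k$. A component of $\xi$ at $O_n$ is curvilinear, say of length $m$, and $\sigma$ acts on the socle of $\Oo_\xi(4K)$ there by $\omega^{8+m-1}$. Since $\psi$ is invariant and nonzero on this socle, $m=2$. The remaining points form orbits of size $3$. So $\xi$ consists of one or two tangent vectors at the points $O_n$.

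The first case is impossible, since the $v_a/u_n$ include local coordinates at $O_n$. In the second, the line joins two of the points $O_n$. All $v_a$ and $w_a$ vanish on it, and hence on the tangent vectors, which gives the same contradiction.
\end{proof}

The next statement uses the method of Green's vanishing theorem \cite{G}.

\begin{proposition}\label{koszul}
If $W\subset R_1$ has dimension at least $4$ and finite base scheme $\xi$, then $W\cdot R_2=H^0(I_\xi(6K))$.
\end{proposition}
\begin{proof}
The Koszul complex
$$\cdots\to\Lambda^4W\otimes\Oo(-2K)\to\Lambda^3W\otimes\Oo\to\Lambda^2W\otimes\Oo(2K)\to W\otimes\Oo(4K)\to I_\xi(6K)\to0$$
is exact away from $\xi$, and its last map is onto. Since $H^1(2K)=0$, it suffices to show that $\Lambda^4W\otimes H^2(-2K)\to\Lambda^3W\otimes H^2(\Oo)$ is onto. Let $\theta$ span $H^0(K)$ and let $s_k$ be a basis of $W$. The dual map is $\alpha\otimes\theta\mapsto\sum(s_k^*\wedge\alpha)\otimes s_k\theta$, which is injective because $\dim W>3$.
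\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Only the statements on cubics remain. Write $R_2=S_2\oplus\Cc t$.

Suppose that a functional $\phi$ on $R_3$ kills $S_3$. The space $W=\{s\in R_1:\phi(st)=0\}$ has codimension at most $1$, and $\phi$ kills $W\cdot R_2$. By Proposition~\ref{koszul}, $\phi$ is a multiple of evaluation at a point, so $\phi=0$. Thus $S_3=R_3$, and there are $220-136=84$ independent cubics through $Z$.

Suppose that they do not cut out $Z$. Since $Z$ is smooth, they all vanish on a scheme $\eta$ which is either a point outside $Z$, or a tangent vector at a point of $Z$ that is not tangent to $Z$. Evaluation at this point, or differentiation along this vector, defines a functional $\phi$ on $S_3=R_3$. Let $W$ consist of the linear forms $s$ that vanish on $\eta$ and satisfy $\phi(st)=0$. Then $\phi$ kills $W\cdot R_2$, and $W$ defines a linear space of dimension at most $2$ that contains $\eta$.

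Let $\xi$ be the intersection of this space with $Z$. By Propositions~\ref{quadric} and \ref{separate}, a subscheme of $Z$ of length $l\le8$ imposes at least $l-1$ conditions on quadrics. A plane imposes only $6$, so $\xi$ has length at most $7$. By Proposition~\ref{koszul}, $\phi$ kills every cubic through $\xi$, so such a cubic vanishes on $\eta$. Hence cubics do not separate $\xi\cup\eta$, which is longer than $\xi$ by one.

Take a minimal $\Xi\subset\xi\cup\eta$ not separated by cubics, and a nonzero functional on $H^0(\Oo_\Xi(3))$ that kills them. By minimality it gives a perfect pairing between $H^0(\Oo_\Xi(1))$ and $H^0(\Oo_\Xi(2))$, under which linear forms are orthogonal to quadrics. The quadrics have codimension at most $1$ on $\xi$, and so at most $2$ on $\Xi$. The linear forms therefore span at most two dimensions on $\Xi$, and $\Xi$ lies on a line. As cubics do not separate it, its length is at least $5$. Then $\Xi\cap Z$ has length at least $4$, contrary to Proposition~\ref{secant}.
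\end{proof}

\end{document}
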